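\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ptas}{\mathsf{PTAS}}
\DeclareMathOperator{\qptas}{\mathsf{QPTAS}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Fractional treewidth-fragility and approximation schemes for sparse graphs with a forbidden induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph class that excludes an induced minor and a complete bipartite subgraph is fractionally treewidth-fragile: one can delete a random set, containing each vertex with probability at most $1/k$, so that the rest has treewidth $O(k^2\log k)$.
This confirms a conjecture of Dvo\v{r}\'ak for all hereditary classes with a forbidden induced minor. It also gives randomized polynomial-time approximation schemes for many weighted problems on these classes, and in particular on sparse string graphs.
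The result follows from a general criterion that derives fragility from a weighted separator inequality alone.
\end{abstract}

\section{Introduction}

This paper is concerned with the structure of sparse graphs such as the following ones:
\begin{itemize}
\item \textbf{String graphs} (intersection graphs of curves in the plane) with no subgraph $K_{s,s}$, for a fixed $s$. Examples are string graphs of girth at least five and pseudo-disk graphs of bounded clique number.
\item \textbf{Region intersection graphs} (intersection graphs of connected subgraphs of a graph from a fixed proper minor-closed class) with no subgraph $K_{s,s}$.
\item \textbf{Graphs drawn with sparse crossings}, in the sense that the graph recording which edges cross has bounded degeneracy. These were proposed as a model of road networks~\cite{EG17}, and they include the gap-planar graphs~\cite{Bae18}.
\end{itemize}
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. The first two families exclude a fixed induced minor, and the third one reduces to the first. All three have unbounded degrees and contain every complete graph as a minor. Nevertheless, they have \emph{sublinear separators}: for some $\beta<1$, each $n$-vertex graph in the class can be broken into components of size at most $n/2$ by deleting $O(n^\beta)$ vertices.

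Approximation of weighted problems calls for a stronger property. A \emph{$k$-thin system of width $t$} in a graph $G$ is a non-empty sequence of sets $X_1,\ldots,X_m\subseteq V(G)$ such that no vertex lies in more than $m/k$ of them, together with a tree decomposition of width at most $t$ of each graph $G-X_i$. A class is \emph{fractionally treewidth-fragile}~\cite{Dvorak16} if there is a function $f$ such that for every positive integer $k$, all graphs in the class have $k$-thin systems of width $f(k)$.

Dvo\v{r}\'ak and Lahiri~\cite{DL21} showed that if these systems can be found efficiently, then there is a polynomial-time approximation scheme ($\ptas$) for each near-monotone maximization problem that is determined by bounded distances and is tractable on graphs of bounded treewidth. Dvo\v{r}\'ak~\cite{Dvorak22} proved the same for monotone maximization problems expressible in first-order logic. The reach of these theorems depends on which classes are fractionally treewidth-fragile. The main known examples are
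\begin{itemize}
\item planar graphs~\cite{Baker94} and proper minor-closed classes~\cite{DeVos04,Dvorak20}, by arguments based on layerings;
\item classes of bounded comparable box dimension~\cite{DGLTU22}, by randomly shifted grids; and
\item hereditary classes with sublinear separators and bounded maximum degree~\cite{Dvorak16}, which can even be broken into components of bounded size.
\end{itemize}
Dvo\v{r}\'ak~\cite{Dvorak16} conjectured that sublinear separators suffice for every hereditary class; see~\cite{Munaro26} for a recent account. He proved the following approximate form of the conjecture.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dvorak18}]\label{thm-log}
In a hereditary class with sublinear separators, every $n$-vertex graph has a $k$-thin system of width polynomial in $k\log n$.
\end{theorem}

The dependence on $n$ matters, since Theorem~\ref{thm-log} only leads to quasipolynomial-time schemes ($\qptas$), and only for problems with fast enough algorithms on tree decompositions. The recent schemes for graphs with a forbidden induced minor~\cite{BC26,LPSXZ26} allow dense graphs, but they are quasipolynomial as well. As far as we know, the conjecture was open even for string graphs.

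Our main result proves it for all classes with a forbidden induced minor. Recall that a graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

\begin{theorem}\label{thm-main}
For every graph $H$, there exists a constant $\gamma$ such that for all positive integers $d$ and $k$, every $d$-degenerate graph $G$ that does not contain $H$ as an induced minor has a $k$-thin system of width
\[\gamma\, d^2k^2\log(2dk).\]
A randomized algorithm finds such a system in expected time bounded by a polynomial in $|V(G)|$ that depends only on $H$.
\end{theorem}

The algorithm does not need a geometric representation. Planar grids show that the width must grow at least linearly with $k$. The theorem determines exactly which hereditary classes with a forbidden induced minor are fragile.

\begin{corollary}\label{cor-char}
For a hereditary class $\GG$ that excludes some graph as an induced minor, the following are equivalent:
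\begin{enumerate}[(i)]
\item for some $s$, no graph in $\GG$ contains $K_{s,s}$ as a subgraph;
\item $\GG$ has sublinear separators;
\item $\GG$ is fractionally treewidth-fragile.
\end{enumerate}
\end{corollary}

The \emph{crossing graph} of a drawing has the edges as its vertices, two of them being adjacent when they share a point other than a common end.

\begin{corollary}\label{cor-draw}
For all positive integers $d$ and $k$, a graph drawn in the plane with a $d$-degenerate crossing graph has a $k$-thin system of width $O(d^4k^2\log(2dk))$. Given the crossing graph, the system can be found in expected polynomial time.
\end{corollary}

\begin{corollary}\label{cor-ptas}
Let $\GG$ be a class that excludes an induced minor and a complete bipartite subgraph, or a class of graphs given with drawings whose crossing graphs have bounded degeneracy. All problems covered by~\cite[Theorem~2]{DL21}, and all monotone maximization problems expressible in first-order logic, admit a randomized $\ptas$ in $\GG$.
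\end{corollary}

This applies, for example, to the weighted versions of \textsc{Maximum $r$-Independent Set}, \textsc{Maximum Induced Matching} and \textsc{Maximum Induced Forest}. Randomness affects only the running time, and the degree of the polynomial does not depend on the precision.

The forbidden induced minor enters the proof of Theorem~\ref{thm-main} only through one inequality. For a vertex $u$ of an oriented graph, let $N^-(u)$ be the set of its in-neighbors, and let $N^-[u]=N^-(u)\cup\{u\}$. Functions on vertices are extended to sets by summation. For $U\subseteq V(G)$ and $\mu:U\to\mathbb{R}_{\ge0}$, a set $S\subseteq U$ is a \emph{$\mu$-balanced separator of $U$} if each component $D$ of $G[U\setminus S]$ satisfies $\mu(D)\le\mu(U)/2$. An orientation of $G$ is \emph{$(c,q)$-separable} if for every $U\subseteq V(G)$ and all $w,\mu:U\to\mathbb{R}_{\ge 0}$, there exists a $\mu$-balanced separator $S$ of $U$ with
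\begin{equation}\label{eq-sep}
w(S)\le c\,\Bigl(\sum_{u\in U} w(N^-[u]\cap U)^q\Bigr)^{1/q}.
\end{equation}
For unit weights and bounded degrees, this asks for separators of size $O(|U|^{1/q})$. Planar graphs satisfy the stronger inequality with $q=2$ and with $w(u)$ in place of $w(N^-[u]\cap U)$; separator bounds of this kind go back to Gazit and Miller~\cite{GM90} and Djidjev~\cite{Djidjev00}. We show that the conclusion of Dvo\v{r}\'ak's conjecture holds whenever the separators are sublinear in the weighted sense of~\eqref{eq-sep}.

\begin{theorem}\label{thm-crit}
For all $c\ge 1$ and $1<q\le 2$, there exists a constant $\gamma$ such that the following holds for all positive integers $d$ and $k$. If $G$ has a $(c,q)$-separable orientation of maximum outdegree at most $d$, then $G$ has a $k$-thin system of width $\gamma\,(dk)^{q/(q-1)}\log(2dk)$.
\end{theorem}

Let us outline the proof. It is enough to delete a small fraction of any given vertex weight. Recursive cutting loses some weight on each of about $\log n$ levels, which is the source of the logarithm in Theorem~\ref{thm-log}. Inequality~\eqref{eq-sep} makes these losses summable, provided that in each step we set aside a few heaviest vertices; the idea of exempting a few expensive vertices comes from~\cite{Dvorak18,Dvorak22w}.

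The difficulty is that the vertices set aside accumulate in the bags. Consider many long horizontal curves, crossed by a much larger number of vertical chains of short curves. To separate the horizontal curves from one another, we must cut all the chains, and we cannot afford this on every level. We can, however, choose a sparse random set of vertices once and for all, and delete their in-neighbors. A flow argument shows that cheap cuts reduce every graph to pieces on which this single random choice works. To analyze it, we need pieces that do not depend on the choice. We obtain them from an arbitrary tree decomposition of width $t$, and the outcome is a decomposition whose width is only logarithmic in $t$. Iteration then removes the dependence on $n$.

We do not settle Dvo\v{r}\'ak's conjecture in general. We also do not know whether the width in Theorem~\ref{thm-main} can be made linear in $k$, or whether the system can consist of $k$ disjoint sets, as it can in proper minor-closed classes~\cite{DeVos04}. Finally, our argument needs bounded degeneracy, so it does not give the analogue for tree-independence number conjectured by Munaro~\cite{Munaro26}.

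\section{Separators and orientations in graphs with a forbidden induced minor}\label{sec-sep}

All logarithms are binary. We identify components with their vertex sets, and call a set \emph{connected} if it induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. By $N(C)$ we denote the set of vertices outside $C$ with a neighbor in $C$, and we write $N^-(Q)=\bigcup_{u\in Q}N^-(u)$.

We use the following separator theorem. It was stated by Lee~\cite{Lee17} for region intersection graphs and by Korhonen and Lokshtanov~\cite{KL24} in general. Their arguments relied on a flawed decomposition result, and a new proof is given in~\cite{DRSW26}.

\begin{theorem}[Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW26}]\label{thm-drsw}
For every graph $H$, there exists $s\ge1$ with the following property. Every graph with $n$ vertices and $m$ edges that does not contain $H$ as an induced minor has a set of at most $s\sqrt{m+1}$ vertices whose removal leaves components with at most $2n/3$ vertices. Such a set can be found in (expected) polynomial time.
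\end{theorem}

As usual, we simulate weights by copies of vertices. An \emph{inflation} of $G$ is obtained by replacing each vertex $v$ by a non-empty clique $Q_v$, adding all edges between $Q_u$ and $Q_v$ for each $uv\in E(G)$, and then attaching any number of leaves to the vertices of the cliques. Let $K_j^{(1)}$ be the graph obtained from $K_j$ by subdividing each edge once.

\begin{lemma}\label{lemma-infl}
Let $j\ge 3$. If an inflation of $G$ contains $K_j^{(1)}$ as an induced minor, then so does $G$.
\end{lemma}
\begin{proof}
Consider the branch sets of the induced minor. Since $K_j^{(1)}$ has minimum degree two, no branch set consists of a single leaf, and thus we can remove the added leaves from all of them. Replace each branch set by the set of vertices $v$ such that it meets $Q_v$. We obtain connected sets $B_x$ and $P_{xy}$ in $G$, for the vertices $x$ and edges $xy$ of $K_j$. Sets that represent non-adjacent vertices of $K_j^{(1)}$ are anticomplete, and each set $B_x\cup P_{xy}\cup B_y$ is connected. Replace $P_{xy}$ by the interior of a shortest path from $B_x$ to $B_y$ within this set. The interior is a non-empty subset of $P_{xy}\setminus(B_x\cup B_y)$. The resulting sets represent $K_j^{(1)}$ as an induced minor of $G$.
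\end{proof}

\begin{lemma}\label{lemma-separable}
For every graph $H$, there exists $c\ge 1$ such that every orientation of a graph $G$ not containing $H$ as an induced minor is $(c,2)$-separable. For rational $w$ and $\mu$, a separator satisfying~\eqref{eq-sep} can be found in expected polynomial time.
\end{lemma}
\begin{proof}
Let $j=\max(3,|V(H)|)$. As $H$ is an induced minor of $K_j^{(1)}$, the graph $G$ excludes $K_j^{(1)}$. Let $s$ be the constant from Theorem~\ref{thm-drsw} for $K_j^{(1)}$. Given $U$, $w$ and $\mu$, let $n=|U|$ and
\[\Lambda=\Bigl(\sum_{u\in U}w(N^-[u]\cap U)^2\Bigr)^{1/2}.\]
If $\Lambda=0$, take $S=U$, and if $\mu(U)=0$, take $S=\emptyset$. Otherwise, scale $\mu$ and $w$ so that $\mu(U)=1$ and $11sn^2\le\Lambda\le 22sn^2$.

Let $G^*$ be the inflation of $G[U]$ in which $Q_v$ has $a(v)=\lfloor w(v)\rfloor+1$ vertices, each with $\lceil 100\Lambda^2\mu(v)/a(v)\rceil$ leaves attached. The cliques have at most $\sqrt n\Lambda+n\le 2\Lambda^2$ vertices in total, so there are at most $102\Lambda^2$ leaves. The number of edges within and between the cliques is at most
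\[\sum_{u\in U}a(u)\,a(N^-[u]\cap U)\le\sum_{u\in U}\bigl(w(N^-[u]\cap U)+n\bigr)^2\le(\Lambda+n^{3/2})^2\le 4\Lambda^2.\]
Hence, $G^*$ has at most $104\Lambda^2$ vertices and at most $106\Lambda^2$ edges. By Lemma~\ref{lemma-infl} and Theorem~\ref{thm-drsw}, there is a set $S^*$ of size at most $11s\Lambda\le\Lambda^2$ such that each component of $G^*-S^*$ has at most $70\Lambda^2$ vertices.

Let $S=\{v\in U:|Q_v\cap S^*|\ge a(v)/10\}$. Then $w(S)\le 10|S^*|\le110s\Lambda$. For a component $D$ of $G[U\setminus S]$, the set $\bigcup_{v\in D}Q_v\setminus S^*$ is connected, and at least $90\Lambda^2\mu(D)-\Lambda^2$ leaves outside $S^*$ are attached to it. Therefore $\mu(D)\le 71/90<4/5$.

If a component with $\mu(D)>1/2$ remains, we repeat the argument in it; this does not increase the right-hand side of~\eqref{eq-sep}. Since $(4/5)^4<1/2$, four rounds suffice, and the claim holds with $c=440s$.
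\end{proof}

\section{From separators to bounded treewidth}\label{sec-tw}

In this section, we fix $c\ge 1$ and $1<q\le 2$, and let $p=q/(q-1)\ge 2$. The constants in the $O$-notation depend only on $c$ and $q$. We consider a graph $G$ with vertex set $V$, a $(c,q)$-separable orientation of $G$ of maximum outdegree at most $d$, where $d\ge1$, and weights $w:V\to\mathbb{R}_{\ge0}$. These assumptions pass to induced subgraphs. Note that $G$ is $2d$-degenerate, and thus $(2d+1)$-colorable. Define
\[W(u)=w(N^-[u])\qquad\text{and}\qquad\|U\|=\Bigl(\sum_{u\in U}W(u)^q\Bigr)^{1/q}.\]
We have $W(V)\le(d+1)w(V)$. By~\eqref{eq-sep}, for every $\mu$, each set $U$ has a $\mu$-balanced separator $S$ with $w(S)\le c\|U\|$; we call such a separator \emph{cheap}. The \emph{$m$ heaviest} vertices of a set are $m$ of its vertices with the largest values of $W$, or all of them if there are fewer than $m$. The \emph{weight} of a set always refers to $w$.

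Our first lemma bounds the total weight of the separators in a recursive decomposition, regardless of its depth.

\begin{lemma}\label{lemma-charge}
Let $m$ be a positive integer. For each $i$ in a finite index set, let $T_i$ consist of the $m$ heaviest vertices of a set $Y_i\subseteq V$, and let $U_i\subseteq Y_i\setminus T_i$. Suppose that the sets $T_i$ are pairwise disjoint, and that whenever $i\ne j$ and $U_i\cap U_j\neq\emptyset$, one of $\|U_i\|^q$ and $\|U_j\|^q$ is at most half of the other. Then
\[\sum_i\|U_i\|=O(dm^{-1/p})\,w(V).\]
\end{lemma}
\begin{proof}
We can assume that $\|U_i\|>0$, and thus $|T_i|=m$, for each $i$. Let $\delta=m^{-1/p}$, and for $v\in U_i$, let $\rho_i(v)=(W(v)/\|U_i\|)^{q-1}$. If $\rho_i(v)>\delta$ for some $v\in U_i$, then
\[\|U_i\|<m^{1/q}W(v)\le m^{1/q-1}W(T_i)=\delta W(T_i).\]
Such indices contribute at most $\delta W(V)$ in total.

For the remaining indices, we use the identity $\|U_i\|=\sum_{v\in U_i}W(v)\rho_i(v)$. For a fixed vertex $v$ with $W(v)>0$, the corresponding numbers $\rho_i(v)$ are at most $\delta$, and any two of them differ by a factor of at least $2^{1/p}$. Their sum is thus $O(\delta)$, and these indices contribute $O(\delta)W(V)$.
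\end{proof}

Until the end of Lemma~\ref{lemma-bags}, fix $0<\eps\le 1$ and let $M=\lceil(d/\eps)^p\rceil$. To \emph{split a set $Y\subseteq V$ along $Z\subseteq Y$}, we perform the following recursive \emph{step}, starting with $Y'=Y$.
\begin{itemize}
\item \emph{Keep} the set $T$ of the $M$ heaviest vertices of $Y'$, and let $U=Y'\setminus T$.
\item \emph{Delete} two cheap separators of $U$, one balanced for the function $v\mapsto W(v)^q$ and the other for the indicator function of $Z$.
\item Perform a step on each component of the rest of $U$ that meets $Z$. The other components are \emph{remnants}.
\end{itemize}
Suppose that $|Z|\le z$, where $z\ge 1$, and let $\ell=1+\log z$. The splitting has the following properties.
\begin{enumerate}[(S1)]
\item The set $Y$ is partitioned into kept vertices, deleted vertices and remnants. The remnants are connected, pairwise anticomplete and disjoint from $Z$.
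\item The steps form a rooted tree. The number of vertices of $Z$ at least halves from a step to its child, so this tree has at most $\ell$ levels, each with at most $z$ steps. In particular, at most $M\ell z$ vertices are kept.
\item For a remnant $C$, every undeleted vertex of $N(C)\cap Y$ is kept in the step that created $C$ or in one of its ancestors. Thus there are at most $M\ell$ such vertices.
\end{enumerate}
A collection of splittings is \emph{nested} if for any two of them, either their initial sets are disjoint, or the initial set of one lies in a remnant of the other.

\begin{lemma}\label{lemma-nested}
The vertices deleted in a nested collection of splittings have total weight $O(\eps)w(V)$.
\end{lemma}
\begin{proof}
The sets $T$ of different steps are disjoint. If the sets $U$ of two steps intersect, then one of them lies in a component left by the separators of the other, so its value of $\|\cdot\|^q$ is at most half as large. Each step deletes weight at most $2c\|U\|$. Since $dM^{-1/p}\le\eps$, the claim follows from Lemma~\ref{lemma-charge}.
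\end{proof}

Next, we describe the pieces in which a random choice is effective. Let $F$ and $U$ be disjoint sets of vertices. We say that $F$ is \emph{linked in $U$} if for all distinct $f,f'\in F$, the graph $G[U\setminus N^-(F\setminus\{f,f'\})]$ contains a path from $N^-(f)$ to $N^-(f')$, possibly with just one vertex. Fix an integer $h$ such that $h^{1/p}>12c$.

\begin{lemma}\label{lemma-unlink}
Let $F$ be an independent set of size $h$, and let $U\subseteq V\setminus F$ contain no out-neighbor of a vertex of $F$. Then there exists $X_F\subseteq U$ such that $w(X_F)\le h\|U\|$ and $F$ is not linked in $U\setminus X_F$.
\end{lemma}
\begin{proof}
For a pair $\pi=\{f,f'\}\subseteq F$, let $\mathcal P_\pi$ be the set of paths in $G[U\setminus N^-(F\setminus\pi)]$ that meet $N^-(f)$ exactly in their first vertex and $N^-(f')$ exactly in their last vertex. Let $X_F$ be a set of the smallest weight that, for at least one pair $\pi$, meets all paths of $\mathcal P_\pi$. Then $F$ is not linked in $U\setminus X_F$. Let $\lambda=w(X_F)$, and suppose that $\lambda>h\|U\|$.

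By the max-flow min-cut theorem, for each pair $\pi$ there is a probability distribution on $\mathcal P_\pi$ such that each vertex $v\in U$ lies on the random path with probability $g_\pi(v)\le w(v)/\lambda$. Define new weights by $w'(f)=h$ for $f\in F$, by $w'(v)=\sum_\pi g_\pi(v)$ for $v\in U$, and as zero elsewhere.

A path of $\mathcal P_\pi$ contains one in-neighbor of a vertex $f\in F$ if $f\in\pi$, and none otherwise. As $F$ is independent, we get $w'(N^-[f])=2h-1$. A vertex $u\in U$ has no in-neighbor in $F$, so $w'(N^-[u])\le\binom h2W(u)/\lambda$. By~\eqref{eq-sep}, the set $U\cup F$ has a separator $S$, balanced for the indicator function of $F$, such that
\[w'(S)\le c\Bigl(2h^{1+1/q}+\tbinom h2\|U\|/\lambda\Bigr)\le 3ch^{1+1/q}<h^2/4.\]

On the other hand, each component of $G[(U\cup F)\setminus S]$ contains at most $h/2$ vertices of $F$. Hence, at least $\binom h2-\frac h2(\frac h2-1)=h^2/4$ pairs $\pi$ are not contained in one component. For each of them, either $S$ meets $\pi$, or $S$ meets all paths of $\mathcal P_\pi$ and thus $g_\pi(S\cap U)\ge1$. It follows that
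\[w'(S)=h|S\cap F|+\sum_\pi g_\pi(S\cap U)\ge h^2/4,\]
a contradiction.
\end{proof}

The following argument is an instance of the sampling technique of Clarkson and Shor~\cite{CS89}, in the form given by G\"artner and Welzl~\cite{GW01}.

\begin{lemma}\label{lemma-sample}
Let $A$ and $C$ be disjoint sets of vertices such that no independent subset of $A$ of size $h$ is linked in $C$, and let $v\in C$. For $Q\subseteq A$, let $K(Q)$ be the component of $G[C\setminus N^-(Q)]$ containing $v$, or the empty set if $v\in N^-(Q)$. Let $\Gamma(Q)$ be the set of vertices of $A$ with an in-neighbor in $K(Q)$. If $Q$ contains each vertex of $A$ independently with probability $\eps/d$, then
\[\mathbb E\,|\Gamma(Q)|\le(2d+1)hd/\eps.\]
\end{lemma}
\begin{proof}
Let $Q^*=\{a\in Q:a\in\Gamma(Q\setminus\{a\})\}$. For distinct $f,f'\in Q^*$, the sets $K(Q\setminus\{f\})$ and $K(Q\setminus\{f'\})$ are non-empty, so both contain $v$. Their union is connected, meets $N^-(f)$ and $N^-(f')$, and avoids $N^-(Q\setminus\{f,f'\})$. Hence, every subset of $Q^*$ is linked in $C$. Thus $Q^*$ has no independent subset of size $h$, and $|Q^*|\le(2d+1)h$.

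If $a\in\Gamma(Q)$, then $a\notin Q$, and so $a\in\Gamma(Q\setminus\{a\})$. This last event is independent of the event $a\in Q$. Therefore,
\[\mathbb E\,|\Gamma(Q)|\le\sum_{a\in A}\Pr[a\in\Gamma(Q\setminus\{a\})]=\frac d\eps\sum_{a\in A}\Pr[a\in Q^*]\le\frac{(2d+1)hd}\eps.\qedhere\]
\end{proof}

The \emph{adhesion} of a tree decomposition is the largest size of the intersection of two adjacent bags. We use two standard facts. For every set $Y$ of vertices, some bag $S$ \emph{halves $Y$}, meaning that each component of $G-S$ contains at most $|Y|/2$ vertices of $Y$. Moreover, if the adhesion is at most $r$, then $|N(D)|\le r$ for every bag $S$ and every component $D$ of $G-S$.

The key step makes the adhesion small, at the price of polynomially larger bags.

\begin{lemma}\label{lemma-adhesion}
There exists $a\ge1$, depending only on $c$ and $q$, with the following property. Let $t\ge2$ be an integer such that $aM\log t\le t$, and suppose that $G$ has a tree decomposition with bags of size at most $t$. Then there exists $X\subseteq V$ of weight $O(\eps)w(V)$ such that $G-X$ has a tree decomposition with bags of size $t^{O(1)}$ and adhesion $O(M\log t)$.
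\end{lemma}
\begin{proof}
Note that $d\le M\le t$. Let $M'=\lceil M(5t)^{hp}\rceil$ and $z=M'+5dt$. Since $z=t^{O(1)}$, we can choose $a$ so that $1+\log z\le a\log t$. Let $e=M(1+\log z)$, so that $e\le t$.

\medskip\noindent\textbf{The cells.}
We construct a rooted forest of connected sets, called \emph{cells}, and a set $X_1$ of deleted vertices. The roots are the components of $G$. For a cell $C$, let $\partial C$ consist of the vertices of $N(C)$ that are not deleted when $C$ is created. We maintain the invariant $|\partial C|\le4t$. A cell $C$ is processed as follows.
\begin{enumerate}[1.]
\item Choose a bag $S$ that halves $\partial C$. Let $A=\partial C\cup(S\cap C)$, so that $|A|\le5t$.
\item Let $Z$ consist of the $M'$ heaviest vertices of $C\setminus S$ and of all out-neighbors of vertices of $A$ in $C\setminus S$. Then $|Z|\le z$. Let $U_C=C\setminus(S\cup Z)$.
\item For each independent set $F\subseteq A$ of size $h$, delete the set $X_F\subseteq U_C$ given by Lemma~\ref{lemma-unlink}. Also delete a cheap separator of $U_C$ balanced for $v\mapsto W(v)^q$.
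\item Split the undeleted part of $C\setminus S$ along $Z$. The remnants are the children of $C$. For each child $C'$, let $A(C')=A$.
\end{enumerate}
For the roots, let $A(C)=\emptyset$. Each child is a proper subset of its parent, so the construction ends.

A child $C'$ lies in one component of $G-S$. Thus $\partial C'$ contains at most $t$ vertices of $S$, at most $2t$ other vertices of $\partial C$, and by (S3), at most $e\le t$ further vertices. This proves the invariant. Furthermore, every cell $C$ has the following properties:
\begin{enumerate}[(a)]
\item at most $e$ vertices of $N(C)$ lie outside $X_1\cup A(C)$;
\item all edges between $C$ and $A(C)$ are directed towards $A(C)$;
\item no independent subset of $A(C)$ of size $h$ is linked in $C$.
\end{enumerate}
The \emph{core} $B(C)$ is the set of vertices of $C\setminus X_1$ that belong to no child of $C$. The cores partition $V\setminus X_1$, and by (S2), each has size at most $t+ez=t^{O(1)}$.

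Let us bound $w(X_1)$. The splittings are nested, so by Lemma~\ref{lemma-nested} they delete weight $O(\eps)w(V)$. The third operation deletes weight at most $(h(5t)^h+c)\|U_C\|$ in the cell $C$. Each child of $C$ is a connected subset of $U_C$ that avoids the separator chosen in this operation. Therefore, Lemma~\ref{lemma-charge} applies to the sets $C\setminus S$ and $U_C$ with $m=M'$, and gives
\[\sum_C\|U_C\|=O\bigl(\eps(5t)^{-h}\bigr)w(V).\]
Consequently, $w(X_1)=O(\eps)w(V)$.

\medskip\noindent\textbf{The random choice.}
Now that the cells are fixed, let $R$ contain each vertex of $G$ independently with probability $\eps/d$. For $v\in V\setminus X_1$, let $C$ be the cell with $v\in B(C)$, and let $\Gamma$ be as in Lemma~\ref{lemma-sample} for $A(C)$, $C$ and $v$. Call $v$ \emph{bad} if
\[|\Gamma(R\cap A(C))|>r_0,\qquad\text{where } r_0=(2d+1)hd/\eps^2.\]
Since $p\ge2$, we have $r_0=O(M)$. By (c), Lemma~\ref{lemma-sample} and Markov's inequality, $v$ is bad with probability at most $\eps$. Each vertex has at most $d$ out-neighbors, so it belongs to $N^-(R)$ with probability at most $\eps$. Let $X_2$ consist of $N^-(R)$ and of the bad vertices. The expected weight of $X_2$ is at most $2\eps w(V)$, so with probability at least $1/2$ we have $w(X_2)\le4\eps w(V)$. Fix such an outcome, and let $X=X_1\cup X_2$.

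\medskip\noindent\textbf{The decomposition.}
For a connected set $K\subseteq V\setminus X$, let $C_K$ be the smallest cell containing $K$. The children of $C_K$ are pairwise anticomplete, so $K$ contains a vertex $v\in B(C_K)$. This vertex is not bad, and $K$ avoids $N^-(R)$. By (b), it follows that $K$ has at most $r_0$ neighbors in $A(C_K)$. Together with (a), this gives
\begin{equation}\label{eq-adh}
|N(K)\setminus(C_K\cup X)|\le r_0+e.
\end{equation}

Define a rooted forest whose roots are the components of $G-X$, and in which the children of a node $K$ are the components of $G[K\setminus B(C_K)]$. Give $K$ the bag
\[(N(K)\setminus X)\cup(K\cap B(C_K)).\]
For each child $K'$ of $K$, this bag contains $N(K')\setminus X$, which is exactly the intersection of the two bags. After joining the roots by a path, we obtain a tree decomposition of $G-X$.

Each vertex of $N(K)\setminus X$ belongs to $B(C_L)$ for a proper ancestor $L$ of $K$. The set $K$ lies in a child of $C_L$, so $B(C_L)$ is disjoint from $C_K$. Hence,~\eqref{eq-adh} bounds the size of the whole set $N(K)\setminus X$. The adhesion is thus at most $r_0+e=O(M\log t)$, and the bags have size $t^{O(1)}$.
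\end{proof}

Once the adhesion is small, large bags can be split at a logarithmic cost.

\begin{lemma}\label{lemma-bags}
Suppose that $G$ has a tree decomposition with bags of size at most $z$, where $z\ge2$, and adhesion at most $r$. Then there exists $X\subseteq V$ of weight $O(\eps)w(V)$ such that $G-X$ has a tree decomposition with bags of size $O(r+M\log z)$.
\end{lemma}
\begin{proof}
Let $e=M(1+\log z)$. Starting from the components of $G$, we process connected sets $C$ such that the set $\partial C$ of undeleted vertices of $N(C)$ has size at most $2(r+e)$. To process $C$, we choose a bag $S$ that halves $\partial C$, split $C$ along $S\cap C$, and process each remnant.

A remnant $C'$ lies in a component $D$ of $G-S$. The set $\partial C'$ contains at most $r+e$ vertices of $\partial C\cap D$, at most $r$ vertices of $\partial C\cap N(D)$, and at most $e$ vertices of $C$. So the bound on $|\partial C'|$ is maintained. Let $X$ be the set of all deleted vertices. By Lemma~\ref{lemma-nested}, it has weight $O(\eps)w(V)$.

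Arrange the steps of all the splittings into a rooted forest, by making the first step on a remnant a child of the step that created it. The bag of a step in the splitting of $C$ consists of $\partial C$ and of the vertices kept in this step and in its ancestors within the same splitting. It has size at most $2r+3e$.

Every vertex of $G-X$ is kept in exactly one step. Each vertex of a bag is either kept in that step or belongs to the bag of its parent, so the bags containing a given vertex form a subtree. If $uv$ is an edge of $G-X$, then the steps that keep $u$ and $v$ are comparable in the forest, and the bag of the deeper one contains both vertices. Joining the roots gives the required tree decomposition.
\end{proof}

We finish the section by iterating the last two lemmas.

\begin{lemma}\label{lemma-weighted}
For every $0<\eta\le1$, there exists $X\subseteq V$ such that $w(X)\le\eta w(V)$ and $G-X$ has treewidth $O\bigl((d/\eta)^p\log(2d/\eta)\bigr)$.
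\end{lemma}
\begin{proof}
It suffices to achieve $w(X)=O(\eta)w(V)$, since we can then divide $\eta$ by a constant. Let $b\ge4$ be a sufficiently large constant, and for $t\ge4$, let
\[\eps(t)=d\Bigl(\frac{b\log t}t\Bigr)^{1/p}.\]
We maintain an induced subgraph of $G$ and its tree decomposition with bags of size at most $t$, where $t\ge4$ is a power of two. We start with $G$, a single bag, and the smallest possible $t$.

Suppose that $\eps(t)\le\eta$; as $\eps(4)>1$, this implies $t\ge 8$. For $\eps=\eps(t)$, we have $M\le2t/(b\log t)$. If $b\ge 2a$, we can apply Lemma~\ref{lemma-adhesion}, and then Lemma~\ref{lemma-bags} to the resulting graph. We delete weight $O(\eps(t))w(V)$ and obtain bags of size $O(M\log t)=O(t/b)$. For $b$ large enough this is at most $t/2$, and we continue with $t/2$ in place of $t$.

We have $\eps(2t)\le(3/4)^{1/p}\eps(t)$ for $t\ge4$, and all the values used are at most $\eta$. Hence, the total deleted weight is $O(\eta)w(V)$. At the end $\eps(t)>\eta$, that is, $t<b(d/\eta)^p\log t$. This implies the stated bound.
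\end{proof}

\section{Thin systems and approximation schemes}

We pass from weights to thin systems by the standard reweighting argument.

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Let $n=|V(G)|$ and $m=\lceil2k\log(2n)\rceil$. Initially, give each vertex weight one. For $i=1,\ldots,m$, let $X_i$ be the set from Lemma~\ref{lemma-weighted} for the current weights and $\eta=1/(4k)$, and then double the weights of the vertices of $X_i$. If a vertex belongs to $j$ of the sets, then $2^j\le n(1+\eta)^m$, and thus
\[j\le\log n+2\eta m\le m/k.\]
Each graph $G-X_i$ has treewidth $O\bigl((dk)^p\log(2dk)\bigr)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Orient $G$ with maximum outdegree at most $d$, by repeatedly removing a vertex of the smallest degree. By Lemma~\ref{lemma-separable}, the orientation is $(c,2)$-separable for a constant $c$ depending only on $H$. Theorem~\ref{thm-crit} gives the system.

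It remains to check the running time. Let $n=|V(G)|$. We can assume that $d,k\le n$, as otherwise the single set $X_1=\emptyset$ will do. We invoke Lemma~\ref{lemma-weighted} $O(k\log n)$ times, with integer weights of polynomial bit length. Each invocation has $O(\log n)$ rounds, in which $t=O(n)$. The number $\eps(t)$ can be rounded down to a rational within a factor of two, which only affects the constant $b$.

Each round has $O(n)$ cells and steps. Cheap separators are provided by Lemma~\ref{lemma-separable}. In each cell, we compute at most $(5t)^h$ sets $X_F$, each by $\binom h2$ minimum cut computations, and $h$ depends only on $H$. Given $R$, the set $X_2$ can be computed in polynomial time. We resample $R$ until $X_2$ is light enough, which takes at most two attempts in expectation. All the tree decompositions are constructed explicitly in the proofs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-char}]
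K\"uhn and Osthus~\cite{KO04} proved that for all $H$ and $s$, every graph of sufficiently large average degree contains $K_{s,s}$ as a subgraph or a subdivision of $H$ as an induced subgraph. Thus (i) implies that $\GG$ has bounded degeneracy, and Theorem~\ref{thm-main} gives $k$-thin systems of width $O(k^3)$. This proves (iii). In an $n$-vertex graph, some set $X_i$ of the system has size at most $n/k$. Adding a bag that halves $V(G)\setminus X_i$ and taking $k=\lceil n^{1/4}\rceil$, we obtain a separator of size $O(n^{3/4})$, which proves (ii).

Suppose that (i) fails. Then for every $s$, the class contains a graph with a spanning subgraph $K_{s,s}$. Deleting fewer than $s$ vertices leaves a connected graph with more than $s$ vertices, so (ii) fails. In any $4$-thin system in this graph, some set has at most $s/2$ vertices, and its deletion leaves treewidth at least $s/2$. So (iii) fails as well.
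\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-draw}]
Let $G$ be the drawn graph. Let $G^*$ be obtained from the crossing graph by adding the vertices of $G$ and joining each edge of $G$ to its two ends. This is a string graph: represent each vertex by a small circle around it, and each edge by its part between the two circles. String graphs exclude $K_5^{(1)}$ as an induced minor (see~\cite{KL24}), and $G^*$ is $(d+2)$-degenerate. Let $X_1^*,\ldots,X_m^*$ be a $(3d+4)k$-thin system in $G^*$ given by Theorem~\ref{thm-main}.

The crossing graph is $(d+1)$-colorable, so $G$ is a union of $d+1$ planar graphs, and we can orient it with maximum outdegree at most $3d+3$. Let $X_i$ consist of the vertices of $G$ in $X_i^*$ and of the tails of the edges of $G$ in $X_i^*$. Each vertex belongs to at most $m/k$ of these sets. Moreover, $G^*-X_i^*$ contains a subdivision of $G-X_i$, so its tree decomposition yields one of $G-X_i$ of no larger width.
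\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ptas}]
By the theorem of K\"uhn and Osthus and Theorem~\ref{thm-main}, or by Corollary~\ref{cor-draw}, we can find $k$-thin systems of width $O(k^2\log(2k))$ in the graphs of $\GG$ in expected polynomial time. In particular, $\GG$ is fractionally treewidth-fragile, and so it has bounded expansion~\cite{Dvorak16}. These are the only properties of the class needed by the algorithms of~\cite[Theorem~2]{DL21} and~\cite{Dvorak22}, and we run them on the systems we have found.
\end{proof}

\end{document}
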